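\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,xcolor,ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\SCm}{\mathcal{SC}^{(m)}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Cho--Huh--Sohn correspondence\\
between self-conjugate and ordinary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Huh, and Sohn found a bijection from the self-conjugate partitions of a
given disparity to all partitions, under which even hook lengths are halved. We
obtain their bijection by deleting rows and columns of the Young diagram, and
prove their theorem from a single count in a finite arithmetic progression.
Solving the resulting formula gives bijectivity, summing it gives the size, and
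subtracting gives the hook lengths. The proof is self-contained and uses no
induction, case analysis, or Littlewood decomposition.
\end{abstract}

\begin{keyword}
self-conjugate partition \sep hook length \sep bijection \sep
simultaneous core partition
\end{keyword}

\end{frontmatter}

\section{Introduction}

We identify a partition $\la=(\la_1,\la_2,\dots)$, padded with zeros, with its
{\it Young diagram}, the set of boxes $(i,j)$ with $1\leq j\leq\la_i$. It has
$|\la|$ boxes, of which $\la'_j$ lie in column $j$, and it is
{\it self-conjugate} if $\la'=\la$. The {\it hook length} of a box
$(i,j)\in\la$ is
$$h_\la(i,j)=(\la_i-j)+(\la'_j-i)+1.$$
A {\it $(t_1,\dots,t_p)$-core} is a partition in which no hook length is
divisible by any of $t_1,\dots,t_p$. We write $\mathcal P$ for the set of all
partitions.

The hook lengths on the main diagonal of a self-conjugate partition $\la$ form
a set $D(\la)$ of odd numbers. Let $D_1(\la)$ and $D_3(\la)$ consist of those
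congruent to $1$ and to $3$ modulo $4$, respectively. For $m\geq0$, put
$$c=(-1)^{m+1}\left\lceil\frac m2\right\rceil,\qquad
\SCm=\{\la~:~\la=\la',~|D_1(\la)|-|D_3(\la)|=c\}.$$
As $m$ varies, $c$ takes each integer value once, so every self-conjugate
partition lies in exactly one $\SCm$. Since $m$ is $2c-1$ or $-2c$, we have
$m(m+1)/2=c(2c-1)$.

Our purpose is to give a short proof of the main result of Cho, Huh, and Sohn
\cite[Theorems 1.1, 3.1, and 4.4]{CHS}.

\begin{thm}\label{thm:main}
For each $m\geq0$, there is a bijection $\phi:\SCm\to\mathcal P$ with the
following properties, where $\mu=\phi(\la)$.
\begin{enumerate}
\item[\rm(a)] $|\la|=4|\mu|+m(m+1)/2$.
\item[\rm(b)] For every $k\geq1$, $\la$ has exactly twice as many boxes of hook
length $2k$ as $\mu$ has boxes of hook length $k$.
\end{enumerate}
\end{thm}

The other results of \cite{CHS} on disparity and cores follow at once. Here the
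{\it disparity} of a partition is the number of its boxes of odd hook length
minus the number of even hook length. Among the partitions of $n$, let
$c_{(t_1,\dots,t_p)}(n)$ count the $(t_1,\dots,t_p)$-cores, and let
$sc_{(t_1,\dots,t_p)}(n)$ count the self-conjugate ones.

\begin{cor}[{\cite[Proposition 2.3 and Theorem 1.3]{CHS}}]\label{cor:core}
The set $\SCm$ consists of the self-conjugate partitions of disparity
$m(m+1)/2$, and $\phi$ maps its $(2t_1,\dots,2t_p)$-cores bijectively onto the
$(t_1,\dots,t_p)$-cores. Consequently,
$$\sum_{n\geq0}sc_{(2t_1,\dots,2t_p)}(n)q^n
=\Bigg(\sum_{n\geq0}c_{(t_1,\dots,t_p)}(n)q^{4n}\Bigg)
\Bigg(\sum_{m\geq0}q^{m(m+1)/2}\Bigg).$$
\end{cor}

The mapping in \cite{CHS} is a form of Wright's bijection \cite{Wright}.
Property (b) is proved there by computing three beta-sets and then removing
diagonal hooks inductively, with two cases at each step. The simplest earlier
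route that we know is the Littlewood decomposition into a $2$-core and a
$2$-quotient \cite{GKS,JK}. It has four inputs, collected by Wahiche
\cite[Section 2]{Wahiche}: the decomposition theorem with its size and hook
formulas, its behavior under conjugation, the classification of $2$-cores, and
the identification of the $2$-core from $|D_1(\la)|-|D_3(\la)|$. Treatments of
the decomposition through Frobenius symbols are given by Brunat and Nath
\cite{BN} and by Cho, Kim, and Yee \cite{CKY}.

The proof below needs none of these four inputs, and it never constructs a
$2$-core or removes a rim hook. We continue the diagonal hook lengths to
negative values and change the sign of those congruent to $3$ modulo $4$. The
result is an arithmetic progression that does not depend on $\la$, and all
three assertions of Theorem \ref{thm:main} are read from the positions of its
terms.

Only this shortcut is claimed as a contribution. The mapping is that of
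\cite{CHS}, and $\phi(\la)$ is one component of the $2$-quotient of $\la$.
Reading a quotient from selected rows and columns goes back to Robinson's star
diagram (see Staal \cite{Staal}). The count giving \eqref{eqn:key} is the
classical one for beta-numbers (compare \cite[Chapter I, (1.7)]{Macdonald}),
and Lemma \ref{lem:diag}(i) appears in \cite{CHS} for boxes of the Durfee
square.

Section \ref{sec:pre} contains our only lemma, and Section \ref{sec:main}
proves the theorem. Section \ref{sec:app} checks that the mapping agrees with
the original one and derives the results on cores.

\section{Preliminaries}\label{sec:pre}

Let $N\geq1$. A self-conjugate diagram is a nest of symmetric hooks of distinct
odd lengths, and any finite set of such hooks can be nested in exactly one way.
Thus $\la\mapsto D(\la)$ is a bijection from the self-conjugate partitions with
$\la_1\leq2N$ to the subsets of $\{1,3,\dots,4N-1\}$, and the elements of
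$D(\la)$ add up to $|\la|$.

For self-conjugate $\la$, set
$$\delta_i=2\la_i-2i+1\qquad\text{for all }i\geq1.$$
These odd numbers are strictly decreasing, and the positive ones form $D(\la)$.

\begin{lem}\label{lem:diag}
Let $\la$ be self-conjugate with $\la_1\leq2N$.
\begin{enumerate}
\item[\rm(i)] The number $(\delta_i+\delta_j)/2$ equals $h_\la(i,j)$ if
$(i,j)\in\la$, and is negative otherwise.
\item[\rm(ii)] The numbers $|\delta_1|,\dots,|\delta_{2N}|$ are
$1,3,\dots,4N-1$ in some order.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(\delta_i+\delta_j)/2=(\la_i-j)+(\la'_j-i)+1$, and both brackets are
at most $-1$ when $(i,j)\notin\la$. This gives (i). In particular
$\delta_i+\delta_j$ is never zero, so the odd numbers
$|\delta_1|,\dots,|\delta_{2N}|$ are distinct. As
$4N-1\geq\delta_1>\dots>\delta_{2N}\geq1-4N$, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

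\noindent\textbf{Mapping $\phi$.} In the diagram of a self-conjugate partition
$\la$, keep the rows $i$ with $\delta_i\equiv1\pmod4$ and the columns $j$ with
$\delta_j\equiv3\pmod4$. Delete all other rows and columns and close the gaps.
The Young diagram that remains is $\mu=\phi(\la)$. (See Figure
\ref{fig:example}.)

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $N>|c|$, and let $\la$ be self-conjugate with $\la_1\leq2N$. Among
$\delta_1,\dots,\delta_{2N}$, let $a_1>\dots>a_r$ be those congruent to $1$
modulo $4$, and let $-b_1>\dots>-b_s$ be the others. Every $a_i$ and every
$b_j$ is congruent to $1$ modulo $4$. By Lemma \ref{lem:diag}(ii), they
therefore list, once each, the $2N$ terms of the arithmetic progression
$$J=\{1,-3,5,-7,\dots,4N-3,1-4N\}=\{1-4N+4k~:~0\leq k<2N\}.$$
The set $A=\{a_1,\dots,a_r\}$ is obtained from $\{-3,-7,\dots,1-4N\}$ by
inserting the elements of $D_1(\la)$ and removing the negatives of the elements
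of $D_3(\la)$. Hence $\la\mapsto A$ is a bijection onto the subsets of $J$, and
\begin{equation}\label{eqn:A}
r=N+|D_1(\la)|-|D_3(\la)|,\qquad a_1+\dots+a_r=|\la|-N(2N+1).
\end{equation}
In particular, $\la\in\SCm$ if and only if $r=N+c$. Assume this from now on, so
that $s=N-c$.

By Lemma \ref{lem:diag}(i), $\mu=\{(i,j):a_i>b_j\}$, and the box $(i,j)$ of
$\mu$ comes from a box of $\la$ of hook length $(a_i-b_j)/2$. So the terms of
$J$ smaller than $a_i$ are $r-i$ of the $a$'s and $\mu_i$ of the $b$'s. Those
smaller than $b_j$ are $r-\mu'_j$ of the $a$'s and $j-1$ of the $b$'s. The term
of $J$ with $k$ smaller terms is $1-4N+4k$, and therefore
\begin{equation}\label{eqn:key}
a_i=4(\mu_i-i+c)+1,\qquad b_j=4(j-1-\mu'_j+c)+1.
\end{equation}

\smallskip
\noindent\textbf{Bijectivity.} The partition $\mu$ fits in the $r\times s$
rectangle, and \eqref{eqn:key} recovers $A$ from it. Conversely, for any
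partition $\mu$ in this rectangle, the numbers $\mu_i+r-i$ $(1\leq i\leq r)$
decrease strictly and lie in $[0,2N-1]$. So \eqref{eqn:key} defines an
$r$-subset $A$ of $J$ in which $a_i$ exceeds exactly $\mu_i$ elements of
$J\setminus A$, and the corresponding $\la$ has $\phi(\la)=\mu$. Thus $\phi$
maps $\{\la\in\SCm:\la_1\leq2N\}$ bijectively onto the partitions in the
$(N+c)\times(N-c)$ rectangle. Since $\phi$ does not depend on $N$, and $N$ is
arbitrarily large, $\phi:\SCm\to\mathcal P$ is a bijection.

\smallskip
\noindent\textbf{Size.} Summing the first formula of \eqref{eqn:key} over
$1\leq i\leq N+c$ gives
$$a_1+\dots+a_r=4|\mu|+(N+c)(2c-2N-1)=4|\mu|+c(2c-1)-N(2N+1).$$
Comparison with \eqref{eqn:A} proves (a).

\smallskip
\noindent\textbf{Hook lengths.} Subtracting the two formulas of
\eqref{eqn:key} gives
$$\frac{a_i-b_j}{2}=2h_\mu(i,j)\qquad\text{for }(i,j)\in\mu,$$
so $\phi$ halves the hook length of every box that it keeps. A hook length
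$(\delta_i+\delta_j)/2$ of $\la$ is even exactly when
$(\delta_i,\delta_j)\equiv(1,3)$ or $(3,1)\pmod4$. The boxes of the first kind
are the kept boxes. Those of the second kind are their reflections in the main
diagonal, which have the same hook lengths. This proves (b).
\end{proof}

\begin{example}
For $\la=(6,4,4,3,1,1)$ and $N=3$, we have
$(\delta_1,\dots,\delta_6)=(11,5,3,-1,-7,-9)$, so $c=-1$ and $m=2$. The
progression $J=\{-11,-7,-3,1,5,9\}$ splits into $(a_1,a_2)=(5,-7)$ and
$(b_1,\dots,b_4)=(-11,-3,1,9)$. Keeping rows $2,5$ and columns $1,3,4,6$ leaves
$\mu=(3,1)$, and $|\la|=19=4\cdot4+3$.
\end{example}

\begin{figure}[ht!]
\centering
\ytableausetup{mathmode,centertableaux,boxsize=1.7em}
\begin{ytableau}
\none&\none[11]&\none[5]&\none[3]&\none[-1]&\none[-7]&\none[-9]\\
\none[11]&11&8&7&5&2&1\\
\none[5]&*(gray!40)8&5&*(gray!40)4&*(gray!40)2\\
\none[3]&7&4&3&1\\
\none[-1]&5&2&1\\
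\none[-7]&*(gray!40)2\\
\none[-9]&1
\end{ytableau}
\qquad$\longmapsto$\qquad
\begin{ytableau}
*(gray!40)4&*(gray!40)2&*(gray!40)1\\
*(gray!40)1
\end{ytableau}
\caption{Hook lengths of $\la$ and $\phi(\la)$. The rows and columns of $\la$
are labeled by the $\delta_i$, and the kept boxes are shaded.}
\label{fig:example}
\end{figure}

\section{Relation to the original mapping and to simultaneous cores}
\label{sec:app}

\subsection{The mapping of Cho, Huh, and Sohn}

The next proposition is not needed for Theorem \ref{thm:main}. Its conclusion
is the definition of the mapping $\phi^{(m)}$ in \cite[Section 3]{CHS}, so it
shows that we have proved the theorem for the very same bijection.

\begin{prop}
Let $\la\in\SCm$ have $D_1(\la)=\{4x_1+1>\dots>4x_u+1\}$ and
$D_3(\la)=\{4y_1-1>\dots>4y_v-1\}$, and let $\mu=\phi(\la)$. Then
$\mu_i=x_i+i+v-u$ for $i\leq u$, and the rows of $\mu$ below row $u$ form a
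diagram with column lengths $y_1-v,\,y_2-v+1,\dots,y_v-1$.
\end{prop}

\begin{proof}
In Section \ref{sec:main}, take $N$ so large that $r>u$ and $s>v$. We have
$c=u-v$, $a_i=4x_i+1$ for $i\leq u$, and $b_j=1-4y_j$ for $j\leq v$. For these
indices, \eqref{eqn:key} becomes $\mu_i=x_i+i+v-u$ and
$\mu'_j-u=y_j-v+j-1\geq0$. No other column extends below row $u$, because
$a_{u+1}<0<b_{v+1}$.
\end{proof}

\subsection{Counting self-conjugate cores of a given disparity}

\begin{proof}[Proof of Corollary \ref{cor:core}]
Let $\la\in\SCm$ and $\mu=\phi(\la)$. By (b), $\la$ has $2|\mu|$ boxes of even
hook length, so by (a) its disparity is $|\la|-4|\mu|=m(m+1)/2$. These values
are distinct for distinct $m\geq0$, which gives the first claim. Again by (b),
$2t$ divides a hook length of $\la$ if and only if $t$ divides a hook length of
$\mu$, which gives the second. Summing $q^{|\la|}=q^{4|\mu|}q^{m(m+1)/2}$ over
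these cores and over $m$ gives the identity.
\end{proof}

The same summation with no core condition gives \cite[Corollary 1.2]{CHS}.
Finally, for coprime positive integers $t_1,t_2$ and coprime positive integers
$n,d$, Anderson \cite{Anderson} and Wang \cite{Wang} proved that the numbers of
$(t_1,t_2)$-cores and of $(n,n+d,n+2d)$-cores are, respectively,
\begin{equation}\label{eqn:counts}
\frac1{t_1+t_2}\binom{t_1+t_2}{t_1}\qquad\text{and}\qquad
\frac1{n+d}\sum_{i=0}^{\lfloor n/2\rfloor}\binom{n+d}{i,\,i+d,\,n-2i}.
\end{equation}
With Corollary \ref{cor:core}, this recovers the closing application of
\cite{CHS}.

\begin{cor}
For every $m\geq0$, the two numbers in \eqref{eqn:counts} count, respectively,
the $(2t_1,2t_2)$-cores and the $(2n,2n+2d,2n+4d)$-cores among the
self-conjugate partitions of disparity $m(m+1)/2$. The choices
$(t_1,t_2)=(n,n+1)$ and $d=1$ give the Catalan and Motzkin numbers.
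\end{cor}

\end{document}
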